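\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[authoryear]{natbib}

\newcommand{\ep}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\um}{\underline{m}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}

\begin{document}
\title{The spectrum of the linearly transformed spiked model:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \emph{linearly transformed spiked model}, signals $X_i$ from a space of fixed dimension are seen only through known matrices $A_i$ and in noise:
\[
Y_i=A_iX_i+\ep_i,\qquad i=1,\ldots,n.
\]
Dobriban, Leeb and Singer found the limits of the singular values and singular vector angles of the backprojected data. We give a short, self-contained proof of their theorem. One resolvent is computed, on the negative real axis, and the outliers and angles are read off as atoms of the limiting spectral measures. The norm of the noise is bounded by a supermartingale. No limit theorem for random matrices is quoted.

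The proof needs no rate of delocalization for the signal. We also show that the original statement fails in one boundary case, and we give the bound that holds there.
\end{abstract}

\section{Introduction}

This paper concerns data of the form
\[
Y_i=A_iX_i+\ep_i,\qquad X_i=\sum_{k=1}^r\ell_k^{1/2}z_{ik}u_k\in\R^p,\qquad i=1,\ldots,n,
\]
where the transforms $A_i$ are observed, the rank $r$ is fixed, and $p/n\to\gamma\in(0,\infty)$. Missing data and deconvolution are two examples. \citet{dls}, cited below as DLS, predict the $X_i$ by shrinking the singular values of the matrix of backprojections $A_i^\top Y_i$. Their method rests on their Thm.\ 3.1, which describes the limiting spectrum of that matrix. Our goal is a simpler proof of this theorem.

\subsection{Motivation}

The proof in DLS follows \citet{bgn}. Outliers are the roots of a $2r\times2r$ determinant, and angles are found from its kernel and a normalization identity. This calls for the limits of quadratic forms in the noise resolvent and in its square, at real points to the right of the spectrum. To obtain them, DLS rework the estimates of \citet{bmp} with a vanishing imaginary part. They also adapt the extreme eigenvalue bounds of \citet{bs} to entries with unequal distributions. Both adaptations are given in outline, and each depends on a long proof elsewhere.

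Later treatments of related models also rely on substantial results about the noise. \citet{noiry} observed that an outlier and its overlap appear as an atom of the spectral measure in the direction of the spike. He takes the resolvent limit from a local law, noting that softer arguments are available. \citet{clm} use spectral measures in rectangular spiked models. \citet{shmalo} allows growing rank, starting from a subspace local law and the convergence of the noise norm. We use Noiry's observation, and prove directly the little that it needs.

\subsection{Our contributions}

\begin{enumerate}
\item We obtain the bulk, the outliers and both families of angles from one resolvent limit at negative arguments, where all resolvents are bounded. The left singular vectors are handled by appending the $z_{ik}$ to the data as extra columns, and the outliers are counted by comparing two ranks (Sec.\ \ref{pf_main}). This treats all $r$ spikes together, including those below the threshold. The resolvent limit itself is a standard leave-one-out calculation \citep[compare][]{bmp,lc}.

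\item We remove the fluctuations of $A_i^\top A_i$ by a law of large numbers in Frobenius norm (Sec.\ \ref{pf_error}). This takes a few lines, and eliminates the tradeoff in DLS between moments and delocalization.

\item We prove the sharp bound on the noise norm in about a page (Sec.\ \ref{pf_noise}). Bounds of this kind are due to \citet{bs98}; see also \citet{yin}. We use the barrier method of \citet{bss} and \citet{sv}. \citet{ct} made that method sharp for white noise by adaptive shifts of the barrier, and asked whether it extends to other covariances. We add a squared resolvent term to the potential. The shifts can then be constant, and colored noise is covered.
\end{enumerate}

The probabilistic results we quote are Burkholder's martingale inequality and Talagrand's convex concentration inequality.

\section{The spectrum of the backprojected data}

\subsection{The setting and the theorem}

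For each $n$ the samples are iid. The vector $z_i=(z_{i1},\ldots,z_{ir})^\top$ has independent standardized entries and is independent of $(A_i,\ep_i)$. The $u_k$ are deterministic unit vectors, and $\ell_1>\cdots>\ell_r>0$ are fixed. Put $U=[u_1,\ldots,u_r]$, $L=\diag(\ell_k)$ and $M=\E A_i^\top A_i$. The normalized backprojected matrix $\tilde B$ has rows
\[
\tilde B_i=M^{-1}A_i^\top Y_i=X_i+\tilde\ep_i+E_iX_i,\qquad
\tilde\ep_i=M^{-1}A_i^\top\ep_i,\quad E_i=M^{-1}A_i^\top A_i-I.
\]
Throughout, $c,C,\phi$ are positive constants that do not depend on $n$, and $c,C$ may change between lines. Our assumptions are these.

\begin{enumerate}
\item \textbf{Transforms.}\label{as_A} $E_i=\diag(e_i)$ for a random vector $e_i$ with $\|\Cov(e_i)\|\le C$.
\item \textbf{Noise.} The entries of $\tilde\ep_i$ are independent and centered, with covariance $P\succeq cI$. The eigenvalue distribution of $P$ tends to a compactly supported law $H$, and $\|P\|\to h:=\max\supp H$.
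\item \textbf{Moments.} $\E|\tilde\ep_{ij}|^{6+\phi}$, $\E|e_{ij}|^{4+\phi}$ and $\E|z_{ik}|^{4+\phi}$ are at most $C$.
\item \textbf{Delocalization.} $\|u_k\|_\infty\to0$ for each $k$.
\item \textbf{Generic signal.}\label{as_gen} $U^\top(P-\zeta)^{-1}U\to m_H(\zeta)I_r$ for $\zeta\in\mathbb C^+$, where $m_H(\zeta)=\int(t-\zeta)^{-1}dH(t)$. Equivalently, $U^\top f(P)U\to(\int f\,dH)I_r$ for every continuous $f$.
\end{enumerate}

These are the conditions of DLS, with weaker requirements on the signal and on the moments of $e_i$. Their constants $\tau_k$ in Assumption \ref{as_gen} equal one, because the $u_k$ are unit vectors. Random $U$ or $P$ can be handled by conditioning.

We have made explicit two conditions that their argument uses. First, we bound moments after normalizing by $M$. This follows from their bounds when $M\succeq cI$, as in their Lemma 3.2. Second, their Sec.\ 7.2 uses independence of the entries of $e_i$, which is a stated hypothesis in the earlier paper \citep{dls16}. Assumption \ref{as_A} asks for less. Without some condition of this type the theorem is false (Sec.\ \ref{pf_ex}).

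Let $F=F_{\gamma,H}$ be the Marchenko--Pastur law, let $\underline F=\gamma F+(1-\gamma)\delta_0$ be its companion, and let $b^2=\max\supp F$. Both are probability measures on $[0,b^2]$. Their Stieltjes transforms $m,\um$ are determined by the Marchenko--Pastur equation \citep[see][]{bs}. With $a(\zeta):=-\zeta\um(\zeta)=1-\gamma-\gamma\zeta m(\zeta)$, it reads
\begin{equation}\label{mp}
m=\int\frac{dH(t)}{at-\zeta},\qquad\text{so that}\qquad a=1+\gamma\int\frac{at}{\zeta-at}\,dH(t).
\end{equation}
This holds on $\mathbb C^+$ and, by continuity, for $\zeta<0$. The D-transform is $D=\zeta m\um=-am$. For $x>b^2$,
\[
D(x)=\int\frac{x\,dF(\lambda)}{x-\lambda}\int\frac{d\underline F(\lambda)}{x-\lambda}.
\]
Hence on $(b^2,\infty)$ the function $D$ is convex, $D'<0$, $D(\infty)=0$, and $|m|,|\um|\le D$. Values at $b^2$ denote limits from the right.

We call spike $k$ \emph{supercritical} if $\ell_kD(b^2)>1$. We call it \emph{exceptional} if $\ell_kD(b^2)=1$ and $D'(b^2)$ is finite. Let $\lambda_k$ be the $k$-th largest eigenvalue of $\tilde B^\top\tilde B/n$, and let $\hat u_k,\hat Z_k$ be the corresponding right and left singular vectors of $\tilde B$. Finally, let $Z_j=n^{-1/2}(z_{1j},\ldots,z_{nj})^\top$.

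\begin{theorem}[DLS, Thm.\ 3.1]\label{main}
Almost surely, the eigenvalue distribution of $\tilde B^\top\tilde B/n$ tends to $F$, and the following hold for $j,k\le r$.
\begin{enumerate}
\item If $k$ is supercritical, then $\lambda_k\to t_k^2:=D^{-1}(1/\ell_k)$, and
\[
(u_j^\top\hat u_k)^2\to\delta_{jk}\frac{m(t_k^2)}{\ell_kD'(t_k^2)},\qquad
(Z_j^\top\hat Z_k)^2\to\delta_{jk}\frac{\um(t_k^2)}{\ell_kD'(t_k^2)}.
\]
\item Otherwise $\lambda_k\to t_k^2:=b^2$, and both squared inner products tend to zero unless $j$ is exceptional. For exceptional $j$, their upper limits are at most $m(b^2)/[\ell_jD'(b^2)]$ and $\um(b^2)/[\ell_jD'(b^2)]$, respectively.
\end{enumerate}
\end{theorem}

The proof is in Sec.\ \ref{pf_main}. DLS state the limit zero for exceptional spikes too, but their argument treats only the singular vectors of outliers. That part of their statement is false, as we show in Sec.\ \ref{pf_ex}. It concerns a single value of $\ell_j$, and does not arise when $F$ has a square-root edge. The jump of the overlap at flatter edges has been studied by \citet{bbcr}.

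The variant in DLS for the unnormalized rows $A_i^\top Y_i=MX_i+M\tilde\ep_i+ME_iX_i$ has the same proof. The assumptions are then placed on $M\tilde\ep_i$ and $Me_i$, the generic directions are $Mu_k/|Mu_k|$, and the spikes are $\ell_k\lim|Mu_k|^2$, taken distinct and in decreasing order.

\section{Conclusion}

The limiting spectrum in the commutative model follows from two facts: a resolvent limit at negative arguments, and an upper bound on the norm of the noise. Each is proved with the Sherman--Morrison formula and a martingale. It remains of interest to treat transforms that do not commute, for which the term $E_iX_i$ need not be negligible.

\section{Proofs}

We write $|\cdot|$ for Euclidean length, and $\|\cdot\|$, $\|\cdot\|_F$, $\|\cdot\|_*$ for the operator, Frobenius and nuclear norms. Put $q=2+\phi/2$, so that $n^{-q/2}$ is summable. Call a random vector $\xi$ \emph{standard} if its entries are independent, with mean zero, variance one and $\E|\xi_j|^{2q}\le C$.

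Martingale differences $d_i$ in a Euclidean space of any dimension satisfy
\begin{equation}\label{burk}
\Big\|\sum_id_i\Big\|_{L^q}^2\le C_q\sum_i\|d_i\|_{L^q}^2
\end{equation}
\citep{burkholder}. Write $\xi^\top K\xi-\tr K=\sum_j[K_{jj}(\xi_j^2-1)+\xi_j\sum_{k<j}(K_{jk}+K_{kj})\xi_k]$ and apply \eqref{burk} to both sums. For standard $\xi$ and deterministic $K$, this gives the familiar bound
\begin{equation}\label{quad}
\|\xi^\top K\xi-\tr K\|_{L^q}\le C\|K\|_F.
\end{equation}
Lastly, if $f$ is a convex 1-Lipschitz function of independent variables in $[-\kappa,\kappa]$, then for all $t$ and $\epsilon>0$ \citep{talagrand},
\begin{equation}\label{tal}
\Pr(f\le t)\Pr(f\ge t+\epsilon)\le\exp(-\epsilon^2/16\kappa^2).
\end{equation}

\subsection{Proof of Thm.\ \ref{main}}\label{pf_main}

Let $Z=[Z_1,\ldots,Z_r]$, and let $N$ and $\mathcal E$ have rows $n^{-1/2}\tilde\ep_i$ and $n^{-1/2}E_iX_i$. Then
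\[
W:=n^{-1/2}\tilde B=ZL^{1/2}U^\top+N+\mathcal E.
\]
We use three lemmas, proved in Secs.\ \ref{pf_error}--\ref{pf_noise}.

\begin{lem}[The error term]\label{error}
$\|\mathcal E\|\to0$ a.s.
\end{lem}

\begin{lem}[The resolvent]\label{res}
Let $y_1,\ldots,y_n\in\R^d$ be iid copies of $T\xi$, where $\xi$ is standard, $\|T\|\le C$ and $d/n\to\gamma$. Suppose the eigenvalue distribution of $\Sigma=TT^\top$ tends to $H$. Fix $s>0$, and put $a=a(-s)$ and $G=(n^{-1}\sum_iy_iy_i^\top+s)^{-1}$. Then for deterministic $K$ with $\|K\|_*\le C$,
\[
\tr K\big[G-(a\Sigma+s)^{-1}\big]\to0\quad\text{a.s.}
\]
\end{lem}

\begin{lem}[The noise norm]\label{noise}
$\limsup\|N\|\le b$ a.s.
\end{lem}

By \eqref{burk} and the Borel--Cantelli lemma, $Z^\top Z\to I_r$ a.s. Hence $\|W\|$ is a.s.\ bounded.

\medskip\noindent\textbf{Step 1: Three limits.}
We claim that for each $s>0$, with $m,\um,D$ evaluated at $-s$, a.s.
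\begin{equation}\label{limits}
\begin{aligned}
p^{-1}\tr(W^\top W+s)^{-1}&\to m,\\
U^\top(W^\top W+s)^{-1}U&\to m\,(I-DL)^{-1},\\
Z^\top(WW^\top+s)^{-1}Z&\to\um\,(I-DL)^{-1}.
\end{aligned}
\end{equation}
By Lemma \ref{error} and the resolvent identity, we may take $\mathcal E=0$ in this step. The rows of $n^{1/2}W$ are then $y_i=UL^{1/2}z_i+\tilde\ep_i$. Lemma \ref{res} applies with $\Sigma=P+ULU^\top$, a finite rank perturbation of $P$. Taking $K=I/p$ and using \eqref{mp} gives the first limit. By Assumption \ref{as_gen} and \eqref{mp}, $\Gamma:=U^\top(aP+s)^{-1}U\to mI$. So by the Woodbury formula,
\[
U^\top(a\Sigma+s)^{-1}U=\Gamma(I+aL\Gamma)^{-1}\to m(I+amL)^{-1}.
\]
Since $am=-D$, taking $K=u_ku_j^\top$ gives the second limit.

For the third, apply Lemma \ref{res} to the longer vectors $(y_i,z_i)\in\R^{p+r}$. Their scaled data matrix is $[W,Z]$, and their covariance has diagonal blocks $\Sigma,I_r$ and off-diagonal block $UL^{1/2}$. Compare the lower right $r\times r$ blocks of the two resolvents in the lemma. By the Schur complement formula, the inverses of these blocks are
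\begin{align*}
s+Z^\top Z-Z^\top W(W^\top W+s)^{-1}W^\top Z&=s+s\,Z^\top(WW^\top+s)^{-1}Z,\\
s+a-a^2L^{1/2}U^\top(a\Sigma+s)^{-1}UL^{1/2}&\to s+a(I+amL)^{-1}.
\end{align*}
The two have the same limit, and $a=s\um$. This proves \eqref{limits}.

\medskip\noindent\textbf{Step 2: Spectral measures and their atoms.}
Fix an outcome for which the a.s.\ statements above hold, with \eqref{limits} for all rational $s>0$. The rest of the argument is deterministic. A finite measure on $[0,C]$ is determined by its Stieltjes transform at the negative rationals. By compactness, the eigenvalue distribution of $W^\top W$ therefore tends to $F$. In the same way, the matrix-valued measures
\[
J\mapsto U^\top 1_J(W^\top W)U,\qquad J\mapsto Z^\top1_J(WW^\top)Z
\]
converge weakly to diagonal limits $\diag(\mu_j)$ and $\diag(\tilde\mu_j)$. By analytic continuation, $\mu_j$ and $\tilde\mu_j$ have Stieltjes transforms
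\[
\frac{m}{1-\ell_jD}\qquad\text{and}\qquad\frac{\um}{1-\ell_jD}.
\]

On $(b^2,\infty)$ these functions are real and analytic, apart from a simple pole at $t_j^2$ when $j$ is supercritical. By Stieltjes inversion, the only mass in $(b^2,\infty)$ is an atom at that pole. The residues give
\begin{equation}\label{atoms}
\mu_j(\{t_j^2\})=\frac{m(t_j^2)}{\ell_jD'(t_j^2)}>0,\qquad
\tilde\mu_j(\{t_j^2\})=\frac{\um(t_j^2)}{\ell_jD'(t_j^2)}.
\end{equation}
At the edge, dominated convergence gives
\begin{equation}\label{edgeatom}
\mu_j(\{b^2\})=\lim_{x\downarrow b^2}\frac{(b^2-x)\,m(x)}{1-\ell_jD(x)}.
\end{equation}
Since $|m|\le D$, this is zero if $\ell_jD(b^2)\ne1$. If $\ell_jD(b^2)=1$, it equals $m(b^2)/[\ell_jD'(b^2)]$, which is zero unless $j$ is exceptional. The same holds for $\tilde\mu_j$, with $\um$ in place of $m$.

\medskip\noindent\textbf{Step 3: Eigenvalues.}
Fix $x>b^2$ different from every $t_j^2$. Let the columns of $V$ be the orthonormal eigenvectors of $W^\top W$ with eigenvalue above $x$. A unit vector $v$ in their span satisfies
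\[
x^{1/2}\le|Wv|\le C|U^\top v|+\|N+\mathcal E\|.
\]
By Lemmas \ref{error} and \ref{noise}, $|U^\top v|\ge c$ for all such $v$ once $n$ is large. So the rank of $U^\top VV^\top U$ is the number of columns of $V$, and its nonzero eigenvalues are at least $c^2$. This $r\times r$ matrix converges to $\diag(\mu_j((x,\infty)))$, so it eventually has the same rank as its limit:
\[
\#\{k:\lambda_k>x\}=\#\{j:t_j^2>x\}.
\]
As $x$ is arbitrary, $\lambda_k\to t_k^2$ for supercritical $k$, and $\limsup\lambda_k\le b^2$ for all other $k$. The convergence to $F$ gives $\liminf\lambda_k\ge b^2$ for each fixed $k$.

\medskip\noindent\textbf{Step 4: Angles.}
If $k$ is supercritical, a small interval $J$ around $t_k^2$ eventually contains $\lambda_k$ and no other eigenvalue. Then
\[
(u_j^\top\hat u_k)^2=u_j^\top1_J(W^\top W)u_j\to\mu_j(J),
\]
and \eqref{atoms} gives the stated limit. Otherwise $\lambda_k\to b^2$, so that
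\[
\limsup\,(u_j^\top\hat u_k)^2\le\mu_j([b^2-\epsilon,b^2+\epsilon])\quad\text{for every }\epsilon>0.
\]
Let $\epsilon\to0$ and use \eqref{edgeatom}. The left singular vectors are treated identically, with $\tilde\mu_j$. \qed

\subsection{Proof of Lemma \ref{error}}\label{pf_error}

By the triangle inequality it suffices to treat one spike, with rows $n^{-1/2}v_i$, where $v_i=z_{ik}\diag(u_k)e_i$. We have $\|\E v_iv_i^\top\|\le\|u_k\|_\infty^2\|\Cov(e_i)\|\to0$. Moreover, $\|v_iv_i^\top\|_F=z_{ik}^2\sum_ju_{kj}^2e_{ij}^2$ is bounded in $L^q$, by independence and Minkowski's inequality. So \eqref{burk}, applied in the Frobenius norm, gives
\[
\E\Big\|\frac1n\sum_i\big(v_iv_i^\top-\E v_iv_i^\top\big)\Big\|_F^q\le Cn^{-q/2}.
\]
By the Borel--Cantelli lemma, $\|n^{-1}\sum_iv_iv_i^\top\|\to0$ a.s. \qed

\subsection{Proof of Lemma \ref{res}}\label{pf_res}

Let $G_i$ be the resolvent with $y_i$ left out, and let $\beta_i=(1+y_i^\top G_iy_i/n)^{-1}\in(0,1]$. All these resolvents have norm at most $1/s$. The Sherman--Morrison formula gives
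\[
Gy_i=\beta_iG_iy_i,\qquad G_i-G=\beta_iG_iy_iy_i^\top G_i/n.
\]
By \eqref{quad}, $y_i^\top K'y_i$ is bounded in $L^q$ whenever $K'$ is independent of $y_i$ and $\|K'\|_*\le C$. Hence $\|\tr K(G_i-G)\|_{L^q}\le C/n$. If we reveal the $y_i$ one at a time, the martingale differences of $\tr KG$ are therefore $O(1/n)$ in $L^q$. By \eqref{burk},
\begin{equation}\label{conc}
\|\tr KG-\E\tr KG\|_{L^q}\le Cn^{-1/2}.
\end{equation}
By the Borel--Cantelli lemma, it remains only to find the mean.

Put $a_n=(1+\E\tr\Sigma G/n)^{-1}$. By \eqref{quad}, and the last two bounds with $K=\Sigma/n$, we have $\|\beta_1-a_n\|_{L^q}\le Cn^{-1/2}$. Multiply the identity $I=sG+n^{-1}\sum_iGy_iy_i^\top$ by $K$, and take expected traces:
\[
\tr K=s\,\E\tr KG+\E\big[\beta_1\,y_1^\top KG_1y_1\big]=\E\tr(s+a_n\Sigma)KG+O(n^{-1/2}).
\]
In the last step we replaced $\beta_1$ by $a_n$ using the Cauchy--Schwarz inequality, averaged over $y_1$, and replaced $G_1$ by $G$. Substituting $(s+a_n\Sigma)^{-1}K$ for $K$ gives
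\[
\E\tr KG=\tr K(a_n\Sigma+s)^{-1}+O(n^{-1/2}).
\]
With $K=\Sigma/n$, this shows that every limit point $\alpha\in[0,1]$ of $a_n$ solves
\[
\alpha+\gamma\int\frac{\alpha t}{s+\alpha t}\,dH(t)=1.
\]
The left side is strictly increasing in $\alpha\ge0$, and $a(-s)\ge0$ is a solution by \eqref{mp}. Thus $a_n\to a(-s)$. \qed

\subsection{Proof of Lemma \ref{noise}}\label{pf_noise}

\textbf{Step 1: The barrier.}
We first check that $w(x):=x/a(x)=-1/\um(x)$ exceeds $h$ for all $x>b^2$, by an argument of \citet{sc}. On $(b^2,\infty)$ the function $w$ is real and analytic, with $w'>0$ and $w(\infty)=\infty$. If the claim failed, it would take the value $h$, and have an analytic inverse near $h$. Equation \eqref{mp} says that $m_H(w(\zeta))=-D(\zeta)$ on $\mathbb C^+$. So $m_H=-D\circ w^{-1}$ would have real, continuous boundary values near $h$. By Stieltjes inversion, this contradicts $h\in\supp H$.

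Now fix $x'>x>b^2$, and put $a=a(x)$ and $R_0=x'P^{-1}-aI$. Since $x>ah$, we have $R_0\succeq cI$ for large $n$, and \eqref{mp} extends by continuity to $\zeta=x$. Hence
\begin{equation}\label{start}
\frac1n\tr R_0^{-1}\to\gamma\int\frac{t\,dH(t)}{x'-at}<\gamma\int\frac{t\,dH(t)}{x-at}=1-\frac1a.
\end{equation}
The vectors $\xi_k=P^{-1/2}\tilde\ep_k$ are standard. Define
\[
R_k=R_{k-1}+\frac{aI-\xi_k\xi_k^\top}{n},\qquad\text{so that}\qquad R_n=P^{-1/2}(x'-N^\top N)P^{-1/2}.
\]
We want $R_n\succ0$. For $R\succ0$, we use the potential
\[
\Phi(R)=n^{-1}\tr(R^{-1}+\theta R^{-2}).
\]
By \eqref{start}, we can fix $\theta,\epsilon>0$ so small that $\Phi(R_0)\le\delta-\epsilon$ for large $n$, where $\delta=1-1/a-2\epsilon$.

\medskip\noindent\textbf{Step 2: One update.}
Let $R\succ0$ be deterministic with $\Phi(R)\le\delta$, and let $R'=R+(aI-\xi\xi^\top)/n$, where $\xi$ is a copy of $\xi_1$. Put
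\[
G=(R+a/n)^{-1},\qquad Q_j=\xi^\top G^j\xi/n,\qquad g_j=\E Q_j=\tr G^j/n.
\]
Then $g_1+\theta g_2\le\delta$, and so $\|G\|\le\|G\|_F\le Cn^{1/2}$. Call the update \emph{good} if $Q_1\le g_1+\epsilon$. By \eqref{quad}, this fails with probability at most $Cn^{-q/2}$.

In a good update $Q_1<1$, so $R'\succ0$ and $(R')^{-1}=G+G\xi\xi^\top G/[n(1-Q_1)]$. With $\rho=(1-g_1-\epsilon)^{-1}$, taking traces of this matrix and of its square gives
\begin{equation}\label{incr}
n\big[\Phi(R')-\Phi(R+a/n)\big]\le\rho Q_2+2\theta\rho Q_3+\theta\rho^2Q_2^2.
\end{equation}
By \eqref{quad}, $\E Q_2^2\le g_2^2+Cn^{-2}\tr G^4\le g_2^2+Cn^{-1/2}g_3$. Also, since $1+y\le(1-y)^{-1}$ on $[0,1)$,
\[
\rho\le\rho(1+\theta\rho g_2)\le\frac1{1-g_1-\theta g_2-\epsilon}\le\frac1{1/a+\epsilon}<a.
\]
The right side of \eqref{incr} is nonnegative. For large $n$, uniformly in $R$, its mean is thus at most
\[
\rho(1+\theta\rho g_2)g_2+\theta(2\rho+C\rho^2n^{-1/2})g_3\le a(g_2+2\theta g_3)\le n\big[\Phi(R)-\Phi(R+a/n)\big].
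\]
The last inequality is the convexity of $t\mapsto\Phi(R+t)$. We conclude that
\begin{equation}\label{super}
\E\big[\Phi(R');\ \text{good}\big]\le\Phi(R).
\end{equation}

\medskip\noindent\textbf{Step 3: All updates.}
Follow the sequence $\Phi(R_k)$, stopping as soon as it exceeds $\delta$. If an update is not good, set the value to zero and stop. By \eqref{super}, the resulting process is a nonnegative supermartingale. By Markov's inequality and a union bound, it is stopped by time $n$ with probability at most $(\delta-\epsilon)/\delta+Cn^{1-q/2}$. Otherwise $R_n\succ0$. Since $q>2$,
\begin{equation}\label{pos}
\liminf\Pr(\|N\|^2<x')\ge\epsilon/\delta>0.
\end{equation}

\medskip\noindent\textbf{Step 4: The almost sure bound.}
Let $N'$ be $N$ with the entries of modulus above $n^{-\eta}$ set to zero. Then $\Pr(N'\ne N)\le Cn^{2-(1/2-\eta)(6+\phi)}$, which is summable for a small $\eta>0$. In particular, \eqref{pos} holds for $N'$. The operator norm is convex and 1-Lipschitz in the entries. So \eqref{tal} shows that, for each $\epsilon'>0$ and large $n$,
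\[
\Pr\big(\|N'\|\ge\sqrt{x'}+\epsilon'\big)\le C\exp(-cn^{2\eta}).
\]
By the Borel--Cantelli lemma, $\limsup\|N\|^2\le x'$ a.s. Let $x'\downarrow b^2$. \qed

\subsection{Two counterexamples}\label{pf_ex}

These examples explain the differences between Thm.\ \ref{main} and the statement in DLS. They are not needed for its proof.

\medskip\noindent\textbf{An exceptional spike.}
Let $\gamma=1/10$, and let $H$ have density $3(2-t)^2$ on $[1,2]$. For $x>b^2$, we saw in Sec.\ \ref{pf_noise} that $w=w(x)>2$. By \eqref{mp},
\[
x=w+\gamma w\int\frac{t\,dH(t)}{w-t},\qquad D(x)=\int\frac{dH(t)}{w-t}.
\]
Thus $dx/dw=1-\gamma\int t^2(w-t)^{-2}dH\ge3/10$ and $|dD/dw|\le3$, so $|D'|\le10$. The spike $\ell=1/D(b^2)$ is therefore exceptional.

Take $r=1$, $A_i=I$, $u=p^{-1/2}(1,\ldots,1)^\top$, and Gaussian signal and noise. Let the noise variances be $1-\epsilon$ times the quantiles of $H$ at $1/p,2/p,\ldots,1$. For fixed $\epsilon\in(0,1/2)$, rescaling turns this into a model with law $H$ and supercritical spike $\ell/(1-\epsilon)$. Since $|m(x)|\ge1/x$ and $|D'|\le10$, Thm.\ \ref{main} shows that $\lim(u^\top\hat u_1)^2\ge2c$, with $c>0$ independent of $\epsilon$. Now let $\epsilon=\epsilon_n\to0$ so slowly that $\Pr((u^\top\hat u_1)^2>c)\to1$. All our assumptions and those of DLS hold, with law $H$ and spike $\ell$. Yet the squared cosine does not tend to zero.

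\medskip\noindent\textbf{Correlated transforms.}
Split the coordinates into two equal blocks, and let $\ep_i\sim\mathcal N(0,\diag(I,4I))$. Independently, choose with equal probabilities
\[
A_i^\top=\begin{pmatrix}2I&0\\0&I\end{pmatrix}\qquad\text{or}\qquad A_i^\top=\begin{pmatrix}0&I\\2I&0\end{pmatrix}.
\]
In both cases $A_i^\top A_i$ is diagonal and $A_i^\top\ep_i\sim\mathcal N(0,4I)$. Let $r=1$, with Gaussian $z_i$, and let $u$ be constant on the first block and zero on the second. Every condition listed in DLS holds. However, $\tilde B_i=\alpha_iX_i+\tilde\ep_i$, where $\alpha_i$ is uniform on $\{2/5,8/5\}$ and independent of $(X_i,\tilde\ep_i)$. This is an ordinary spiked model with spike $34\ell/25$, so for large $\ell$ the outlier is not at $D^{-1}(1/\ell)$. Here $\|\Cov(e_i)\|$ is of order $p$.

\end{document}
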